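# Eigenvalue asymptotics and resonances for periodically modulated Jacobi matrices at critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Naboko proved that the positive eigenvalues of a critical, 2-periodically modulated Jacobi matrix satisfy $C_1(b)n^\alpha\le E_n(b)\le C_2(b)n^\alpha$. We prove an explicit two-term asymptotic formula and determine the dependence on $b$ uniformly over all $b>0$. For arbitrary periods we prove a Weyl law with bounded remainder. We also show that, just beyond critical coupling, each eigenvalue becomes a Lorentzian peak of the spectral density, and we find the asymptotics of its exponentially small width.

## 1. Introduction

Let $0<\alpha\le1$, and let $c_n>0$ and $d_n\in\mathbb R$ be $p$-periodic. We study the operator on $\ell^2(\mathbb N)$ given by
$$(Ju)_n=a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1},\qquad a_n=c_nn^\alpha,\quad b_n=d_nn^\alpha .$$
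By Carleman's criterion it is essentially self-adjoint on finitely supported sequences. Let $H$ be the periodic Jacobi matrix on $\ell^2(\mathbb Z)$ with entries $c_n,d_n$. Let $\nu$ be its density of states measure, which gives each band mass $1/p$.

### Known results

Janas and Naboko [JN] proved that $J$ has purely absolutely continuous spectrum $\mathbb R$ if $0$ is interior to a band of $H$, and discrete spectrum if $0\notin\sigma(H)$.

Damanik and Naboko [DN] studied the family
$$c_n=1,\qquad d_{2m-1}=b>0,\qquad d_{2m}=\varepsilon\tag{1.1}$$
at the critical value $\varepsilon=0$. They proved that the negative spectrum is absolutely continuous when $\alpha>2/3$, and that the positive spectrum consists of simple eigenvalues $E_1(b)<E_2(b)<\cdots$ with
$$bn^\alpha\lesssim E_n(b)\lesssim\max(b,b^{1-2\alpha})\,n^\alpha.\tag{1.2}$$

Naboko and Simonov [NS] found the asymptotics of solutions at positive energies for this model. Naboko, Pchelintseva and Silva [NPS] proved discreteness of the positive spectrum for another critical model. The most general results are those of Świderski and Trojan [ST1, ST2]. For all periods and a wide class of weights, they determine the essential spectrum at critical coupling and prove absolute continuity in its interior. In [ST3] they find the limiting density of zeros of the orthogonal polynomials. These results do not locate the discrete eigenvalues or describe the passage through the transition. Precise eigenvalue asymptotics are known when the diagonal dominates the off-diagonal (see, e.g., [BZ]), which is not the case here.

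To my knowledge, (1.2) has not been improved, and the following questions from [DN, §6] have remained open.

- **Problem 2.** Is $E_n(b)\sim F(b)n^\alpha$ for some $F(b)$?
- **Problem 3.** How does $E_n(b)$ depend on $b$?
- **Problem 5.** Does the spectral function concentrate at the eventual eigenvalues as $\varepsilon$ passes through $0$?

We answer all three, and treat Problems 2 and 5 for all periods.

### New results

Our standing hypothesis is
$$\sigma(H)\cap(0,\lambda_*)=\emptyset\quad\text{for some }\lambda_*>0.\tag{G}$$
It includes the critical case in which $0$ is the top of a band with an open gap above it, as in [DN] and [NPS]. The bottom of a band is reduced to this case by $d\mapsto-d$, which reflects the spectrum.

Under the transform $\hat u_j(\theta)=(2\pi)^{-1/2}\sum_mu_{pm+j}e^{im\theta}$, $1\le j\le p$, the operator $H$ becomes multiplication by a Hermitian matrix $H(\theta)$. Let $\lambda_1(\theta)\le\dots\le\lambda_r(\theta)$ be its positive eigenvalues. Put $Q=\operatorname{diag}(1,\dots,p)$ and $d=\operatorname{diag}(d_1,\dots,d_p)$.

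**Theorem 1.** *Assume (G). Then $\sigma_{\rm ess}(J)$ is bounded above. Fix $E_*>\sup\sigma_{\rm ess}(J)$.*

*(a) As $E\to\infty$,*
$$\#\big(\sigma(J)\cap(E_*,E]\big)=E^{1/\alpha}\int_{(0,\infty)}\lambda^{-1/\alpha}\,d\nu(\lambda)+O(1).$$

*(b) Suppose that the positive bands are pairwise disjoint. Choose smooth periodic unit eigenvectors $u_j(\theta)$ for $\lambda_j(\theta)$, and put*
$$v_j=-ip\,u_j^*u_j'+u_j^*Qu_j-\frac12+\frac{u_j^*d\,u_j}{2\lambda_j},$$
$$F_j^{-1/\alpha}=\frac1{2\pi p}\int_0^{2\pi}\lambda_j^{-1/\alpha}d\theta,\qquad \gamma_j=\frac1{2\pi p}\int_0^{2\pi}v_j\,d\theta .$$
*Apart from finitely many, the eigenvalues above $E_*$ can be labelled bijectively as $E_{j,m}$, with $1\le j\le r$ and $m\ge m_j$, so that*
$$E_{j,m}=F_j(m+\gamma_j)^\alpha+O(m^{\alpha-2}).$$

For the Damanik–Naboko model define
$$F(b)=\Bigg[\frac1\pi\int_0^{\pi/2}\bigg(\frac{b+\sqrt{b^2+16\sin^2\theta}}2\bigg)^{-1/\alpha}d\theta\Bigg]^{-\alpha},\qquad \beta(b)=\frac b{2\pi}\int_0^{\pi/2}\frac{d\theta}{\sqrt{b^2+16\sin^2\theta}} .$$

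**Theorem 2.** *Consider (1.1) with $\varepsilon=0$.*

*(a) For each $b>0$,*
$$E_n(b)=F(b)\Big(n-\tfrac34+\beta(b)\Big)^\alpha+O(n^{\alpha-2}).$$

*(b) There is a constant $C$, depending only on $\alpha$, such that for all $b>0$ and $n\ge1$,*
$$\Big|\big(E_n(b)/F(b)\big)^{1/\alpha}-n\Big|\le C\log(n+1),\qquad C^{-1}\le\frac{E_n(b)}{F(b)n^\alpha}\le C .$$

Since $F(b)^{-1/\alpha}\asymp\int_0^1(b+\theta)^{-1/\alpha}d\theta$, we have
$$F(b)\asymp\begin{cases}b,&b\ge1,\\ b^{1-\alpha},&b\le1,\ \alpha<1,\\ 1/\log(2/b),&b\le1,\ \alpha=1.\end{cases}\tag{1.3}$$
Thus neither side of (1.2) has the correct order as $b\to0$.

Now let $c_n(\varepsilon)$ and $d_n(\varepsilon)$ depend smoothly on $\varepsilon$ near $0$, giving operators $J_\varepsilon$ and $H_\varepsilon$. Suppose that $H_0$ satisfies (G) and $0\in\sigma(H_0)$. Let $\varphi$ be the real periodic or antiperiodic solution of $H_0\varphi=0$, normalized by $\sum_1^p\varphi_n^2=1$. Put $A=|\Delta'(0)|>0$, where $\Delta$ is the discriminant of $H_0$. We assume that the band edge moves upwards, that is,
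$$\kappa:=\sum_{n=1}^p\big(d_n'(0)\varphi_n^2+2c_n'(0)\varphi_n\varphi_{n+1}\big)>0 .$$
By [JN], the spectral measure $\rho_\varepsilon$ of $(J_\varepsilon,\delta_1)$ is then absolutely continuous for small $\varepsilon>0$.

Put $E_c=0$ if $\alpha<1$, and $E_c=\frac12\sum_1^pd_n(0)\varphi_n^2$ if $\alpha=1$. This is the top of $\sigma_{\rm ess}(J_0)$ by [ST1, ST2], although we do not use that fact. Finally, let
$$I_\alpha=\int_0^1\sqrt{t^{-\alpha}-1}\,dt=\frac{\sqrt\pi\,\Gamma(1/\alpha-1/2)}{2\,\Gamma(1/\alpha)} .$$

**Theorem 3.** *Let $E_0>E_c$ be an isolated eigenvalue of $J_0$ with real unit eigenvector $\psi$, and put $w=\psi_1^2$. Let $I\subset(E_c,\infty)$ be a compact interval with $E_0$ in its interior and $I\cap\sigma(J_0)=\{E_0\}$. There are $E_\varepsilon\in\mathbb R$ and $\Gamma_\varepsilon>0$ with the following properties as $\varepsilon\downarrow0$.*

*(a) The spectral density is asymptotically Lorentzian:*
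$$\int_I\Big|\rho_\varepsilon'(E)-\frac w\pi\,\frac{\Gamma_\varepsilon}{(E-E_\varepsilon)^2+\Gamma_\varepsilon^2}\Big|\,dE\to0 .$$

*(b) $E_\varepsilon=E_0+\varepsilon\langle\psi,\partial_\varepsilon J_\varepsilon|_{\varepsilon=0}\,\psi\rangle+o(\varepsilon)$.*

*(c) Let $B_m(E,\varepsilon)$ be the unimodular transfer matrix over the $m$-th period, defined in §4.1, and let $\operatorname{spr}$ denote the spectral radius. For some constant $C>0$,*
$$\Gamma_\varepsilon=(C+o(1))\prod_{m\ge1}\big(\operatorname{spr}B_m(E_\varepsilon,\varepsilon)\big)^{-2}.$$
*In particular,*
$$\log\Gamma_\varepsilon\sim-\frac{2\sqrt{A\kappa}}p\,I_\alpha\Big(\frac{E_0-E_c}\kappa\Big)^{1/\alpha}\varepsilon^{\frac12-\frac1\alpha}.$$

*(d) For the family (1.1) we have $p=2$, $A=b$, $\kappa=1$ and $E_c=0$. If moreover $2/3<\alpha\le1$ and $E_0=E_n(b)$, then for some constant $C'>0$,*
$$\Gamma_\varepsilon=(C'+o(1))\exp\Big(-I_\alpha\sqrt b\,E_n(b)^{1/\alpha}\,\varepsilon^{\frac12-\frac1\alpha}\Big).$$

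**Methods.** The proof of Theorem 1 follows Rozenblum's idea [R] of reducing pseudodifferential operators on the circle to simple models. For $0\notin\sigma(H)$ the theorem belongs in substance to his elliptic theory. The point here is the critical case, where ellipticity fails and essential spectrum is present. The proof of Theorem 3 uses the hyperbolic-geometry approach to Weyl functions [FHS], a Harris–Lutz transformation (see [BL] for the discrete version), and Airy matching. Formulas of the type (c) are classical for Schrödinger operators [HS]. A discrete turning point analysis of a different singular limit appears in [FBL].

Auxiliary notation is local to each section.

## 2. Proof of Theorem 1

Let $D=-i\,d/d\theta$ and $\langle x\rangle=(1+x^2)^{1/2}$. Let $\Psi^s$ denote the classical matrix pseudodifferential operators of order $s$ on the circle. The *two-term symbol* is the sum of the principal and subprincipal symbols. Besides the usual composition rules, we use the following standard facts ([A], [H, §18.1], [S]).

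1. A Fourier multiplier given by a classical symbol of order $s$ belongs to $\Psi^s$.
2. Unitary changes of variable, and conjugations by smooth unimodular functions, act on scalar two-term symbols by the corresponding substitution in $(\theta,\xi)$.
3. A symmetric $R\in\Psi^s$ with $s\le0$ satisfies $\pm R\le C\langle D\rangle^s$. If $L$ is a self-adjoint elliptic first-order differential operator, the forms $\langle L\rangle^s$ and $\langle D\rangle^s$ are comparable.
4. For such $L$, the operator $L_+^\alpha$ belongs to $\Psi^\alpha$. Its principal symbol is obtained by applying $x\mapsto x_+^\alpha$ to the principal symbol of $L$.

If $\sigma_{\rm ess}(X)$ is bounded above, let $N_X(E)$ count the eigenvalues of $X$ in $(e,E]$ for a fixed $e>\sup\sigma_{\rm ess}(X)$. Changing $e$ changes $N_X$ by $O(1)$.

**Lemma 2.1.** *Let $X\le Y$ be self-adjoint, with $Y-X$ bounded and $\sigma_{\rm ess}(X)$ bounded above. Then $N_Y(E)\le N_X(E)+O(1)$.*

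*Proof.* Let $v=\|Y-X\|$. For $0\le t\le1$, the spectrum of $X+t(Y-X)$ is discrete in $[e+v,\infty)$. Its eigenvalues there lie on analytic branches with derivatives in $[0,v]$. Following the eigenvalues of $Y$ in $(e+2v,E]$ back to $t=0$ injects them, with multiplicity, into the eigenvalues of $X$ in $(e,E]$. ∎

### The symbol of $J$

Extend $J$ by zero to $\ell^2(\mathbb Z)$ and apply the Fourier transform. Multiplication by $n_+^\alpha$ becomes $W=(pD+Q)_+^\alpha$, and the shift becomes a trigonometric matrix polynomial. Hence $J\in\Psi^\alpha$, its symbol vanishes for $\xi<0$, and $C^\infty$ is a core.

Write $\{\cdot,\cdot\}$ for the anticommutator. The operator $\frac12\{W,H\}$ has diagonal entries $b_n$ and off-diagonal entries $a_n+\frac\alpha2c_nn^{\alpha-1}+O(n^{\alpha-2})$. With $W_0=(pD)_+^\alpha$, it follows that $J-\frac12\{W_0,H\}$ belongs to $\Psi^{\alpha-1}$ and has principal symbol
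$$\tfrac\alpha2(p\xi)^{\alpha-1}\big(\{Q,H(\theta)\}-H(\theta)+d\big),\qquad\xi>0.\tag{2.1}$$

### Part (a)

By (G), the positive spectral projection of $H(\theta)$ is smooth. Complex vector bundles over the circle are trivial. So there is a smooth periodic unitary $U(\theta)$ with $U^*HU=H_+\oplus H_-$, where $H_+\ge\lambda_*$ has size $r$ and $H_-\le0$. Put
$$G=H_+^{1/\alpha},\qquad L=G^{1/2}\,pD\,G^{1/2},\qquad M=W_0^{1/2}H_-W_0^{1/2}\le0 .$$
Comparing principal symbols gives
$$U^*JU=X+R,\qquad X=L_+^\alpha\oplus M,\qquad R\in\Psi^{\alpha-1}.$$
Since $R$ is bounded, $X$ and its two blocks are essentially self-adjoint on $C^\infty$. Thus $\sigma_{\rm ess}(J)$ is bounded above.

By fact 3, $\pm R\le K:=C(\langle L\rangle^{\alpha-1}\oplus I)$. Above a fixed level, the spectrum of $X\pm K$ consists of the numbers
$$t^\alpha\pm C\langle t\rangle^{\alpha-1}=(t+O(1))^\alpha,$$
where $t$ runs through the large eigenvalues of $L$. By Lemma 2.1, it suffices to prove
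$$\#\{\text{eigenvalues of }L\text{ in }(0,t]\}=t\int_{(0,\infty)}\lambda^{-1/\alpha}d\nu+O(1).\tag{2.2}$$

With $y=G^{1/2}f$, the equation $Lf=tf$ becomes $y'=(it/p)G^{-1}y$. Its fundamental matrix $\Phi(\theta,t)$, with $\Phi(0,t)=I$, is unitary. The multiplicity of $t$ as an eigenvalue is $\dim\ker(\Omega(t)-I)$, where $\Omega(t)=\Phi(2\pi,t)$. We have $\Omega(0)=I$ and
$$-i\,\Omega^*\partial_t\Omega=\frac1p\int_0^{2\pi}\Phi^*G^{-1}\Phi\,d\theta>0 .$$
Thus the $r$ eigenphases of $\Omega$ start at $0$ and increase strictly. Their sum is
$$\frac tp\int_0^{2\pi}\operatorname{tr}G^{-1}d\theta=2\pi t\int_{(0,\infty)}\lambda^{-1/\alpha}d\nu .$$
Counting their crossings of $2\pi\mathbb Z$ gives (2.2), with error at most $r$.

### Part (b)

Take $u_1,\dots,u_r$ as the first columns of $U$. The principal symbol of $U^*JU$ then has $r+1$ diagonal blocks, whose spectra are disjoint for $\xi>0$. The off-diagonal blocks of $U^*JU$ belong to $\Psi^{\alpha-1}$.

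By solving Sylvester equations, choose a symmetric block off-diagonal $S\in\Psi^{-1}$ such that $i[U^*JU,S]$ cancels these blocks modulo $\Psi^{\alpha-2}$. The principal symbol of this commutator has zero diagonal blocks. Conjugation by $e^{iS}$ therefore turns $U^*JU$ into
$$\bigoplus_{j=1}^ru_j^*Ju_j\ \oplus\ M'\pmod{\Psi^{\alpha-2}},$$
where $M'-M$ is bounded.

Modulo order $\alpha-2$, we have
$$u_j^*\{W_0,H\}u_j=\{u_j^*W_0u_j,\lambda_j\},$$
and the symbol of $u_j^*W_0u_j$ for $\xi>0$ is $(p\xi)^\alpha-i\alpha p(p\xi)^{\alpha-1}u_j^*u_j'$. Together with (2.1), this shows that $u_j^*Ju_j$ has two-term symbol $\lambda_j(p\xi+v_j)_+^\alpha$.

Put $L_j=\lambda_j^{1/(2\alpha)}(pD+v_j)\lambda_j^{1/(2\alpha)}$. Make the unitary change of variable on the circle with $d\tilde\theta$ proportional to $\lambda_j^{-1/\alpha}d\theta$. Then conjugate by a unimodular function to replace the zeroth-order coefficient by its mean. This transforms $L_j$ into $F_j^{1/\alpha}(D+\gamma_j)$. By fact 2, it transforms $u_j^*Ju_j$ into $F_j(D+\gamma_j)_+^\alpha$ modulo $\Psi^{\alpha-2}$.

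Consequently $J$ is unitarily equivalent to $X'+R'$, where
$$X'=\bigoplus_j(L_j)_+^\alpha\oplus M',\qquad\pm R'\le K':=C\Big(\bigoplus_j\langle L_j\rangle^{\alpha-2}\oplus I\Big).$$
Write $R'=K'^{1/2}R''K'^{1/2}$ with $\|R''\|\le1$. Since $K'$ commutes with $X'$, a Neumann series shows that $E\notin\sigma(X'+tR')$ for $0\le t\le1$ whenever $\|K'(X'-E)^{-1}\|<1$. Hence, above a fixed level and for all these $t$,
$$\sigma(X'+tR')\subset\bigcup_{j,m}\big\{E:\ |E-F_j(m+\gamma_j)^\alpha|\le Cm^{\alpha-2}\big\}.\tag{2.3}$$

Near energy $E$, these intervals have length $O(E^{1-2/\alpha})$. Centres with the same $j$ are at distance $\gtrsim E^{1-1/\alpha}$. So each sufficiently high component of the union contains at most $r$ intervals. The rank of its Riesz projection does not depend on $t$. This proves (b). ∎

**Remark 2.2.** The proof of (2.3) allows $c_n=0$, and consists of finitely many operations that are continuous in the symbols. Suppose that $c$, $d$ and $U$ depend smoothly on a parameter in a compact interval, and that the positive bands stay separated from each other and from $0$. Then the level and the constant in (2.3) can be chosen independently of the parameter.

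## 3. Proof of Theorem 2

In this section and the next we use
$$g_n=\bigg(\frac{\Gamma(n/2)}{\sqrt2\,\Gamma((n+1)/2)}\bigg)^\alpha,\qquad g_ng_{n+1}=n^{-\alpha}.$$
This sequence decreases, because $\Gamma$ is log-convex. Hence
$$n^{-\alpha}\le g_n^2\le(n-1)^{-\alpha}.\tag{3.1}$$
Stirling's formula gives $n^\alpha g_n^2=1+\frac\alpha{2n}+O(n^{-2})$, and this expansion may be differentiated in $n$.

### 3.1. A variational principle

For finitely supported $x$, put $(Tx)_m=a_{2m-1}x_m+a_{2m}x_{m+1}$ and $(Wx)_m=(2m-1)^\alpha x_m$. For $E>0$, let
$$q_E(x)=E^{-1}\|Tx\|^2+\langle(bW-E)x,x\rangle .$$
The *index* of a form is the maximal dimension of a subspace on which it is negative definite.

**Lemma 3.1.** *The number $N(E)$ of eigenvalues of $J$ in $(0,E)$ equals the index of $q_E$. Each $E_n(b)$ is continuous in $b$, and*
$$b(2n-1)^\alpha\le E_n(b)\le(b+2)(2n-1)^\alpha.\tag{3.2}$$

*Proof.* With respect to odd and even sites, the truncation of $J$ to $\{1,\dots,2K\}$ is $\begin{pmatrix}bW&T^*\\T&0\end{pmatrix}$. By the Schur complement, its number of eigenvalues below $E$ is $K+\operatorname{ind}(q_E|_{\mathbb C^K})$. This index vanishes for $E<b$, so it counts the eigenvalues in $(0,E)$. The $n$-th positive eigenvalue of the truncation is therefore
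$$\min_{\substack{V\subset\mathbb C^K\\\dim V=n}}\ \max_{\substack{x\in V\\\|x\|=1}}\ \tfrac12\Big(b\langle Wx,x\rangle+\sqrt{b^2\langle Wx,x\rangle^2+4\|Tx\|^2}\Big).$$
As $K\to\infty$, it decreases to a limit $\tilde E_n$. This limit satisfies (3.2); for the upper bound take $V=\mathbb C^n$. Also, $\tilde E_n$ is nondecreasing in $b$ and $\tilde E_n/b$ is nonincreasing, so $\tilde E_n$ is continuous.

It remains to show that $\tilde E_n=E_n$. By strong resolvent convergence, every positive point of $\sigma(J)$ is some $\tilde E_n$. Conversely, an eigenvector $(x,y)$ of a truncation, with eigenvalue $E>0$ and $\|x\|=1$, satisfies
$$b\langle Wx,x\rangle+E\|y\|^2=E .$$
Along a subsequence, $x$ therefore converges strongly and $y$ weakly. The limit is an eigenvector of $J$ with eigenvalue $\tilde E_n$.

Suppose that $\tilde E_n=\tilde E_{n+1}$. Eigenvalues of $J$ are simple, so the corresponding orthogonal eigenvectors of the truncations would satisfy $|\langle y,y'\rangle|=|\langle x,x'\rangle|\to1$ along a subsequence. This contradicts $\|y\|^2\le1-b/E$. ∎

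The bounds (3.2) also show that the explicit lower bound $b(2n)^\alpha$ in Theorem 5(c) of the arXiv version of [DN] should read $b(2n-1)^\alpha$.

### 3.2. Part (a)

Here
$$H(\theta)=\begin{pmatrix}b&1+e^{i\theta}\\1+e^{-i\theta}&0\end{pmatrix}.$$
It has one positive eigenvalue $\lambda$, with unit eigenvector $u$, given by
$$2\lambda-b=\sqrt{b^2+16\cos^2(\theta/2)},\qquad u=\frac{(\lambda,\ 1+e^{-i\theta})^{\mathsf T}}{\sqrt{\lambda(2\lambda-b)}} .$$
Direct calculation gives $-iu^*u'=-\frac12|u^{(2)}|^2$, $u^*Qu=1+|u^{(2)}|^2$ and $|u^{(1)}|^2=\lambda/(2\lambda-b)$. Hence
$$v_1=\frac12+\frac b{2(2\lambda-b)},\qquad F_1=F(b),\qquad\gamma_1=\frac14+\beta(b).$$

To identify the label $m$, consider $J/b$ with parameter $s=1/b\in[0,s_0]$, where $s_0$ is arbitrary. Its coefficients are $c_n=s$ and $d=(1,0)$, so Remark 2.2 applies. By (2.3) and (3.2), for large $n$ the number
$$\big(E_n(b)/F(b)\big)^{1/\alpha}-\tfrac14-\beta(b)$$
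is within $C/n$ of an integer, uniformly in $s\in[0,s_0]$. By Lemma 3.1 it is continuous in $s$, including at $s=0$.

At $s=0$ we have $E_n/b=(2n-1)^\alpha$, $F/b=2^\alpha$ and $\beta=1/4$, so the number equals $n-1$. For large $n$ it therefore stays within $C/n$ of $n-1$. This proves (a).

### 3.3. Part (b)

Let $\lambda_+>b$ solve $\lambda(\lambda-b)=4$. For $b<\lambda<\lambda_+$, define the increasing functions
$$\vartheta(\lambda)=2\arcsin\Big(\tfrac12\sqrt{\lambda(\lambda-b)}\Big),\qquad\zeta(\lambda)=\frac{\sqrt{1-b/\lambda}}{\cos(\vartheta(\lambda)/2)} .$$
Set $\vartheta=0$ on $(0,b]$ and $\vartheta=\pi$ on $[\lambda_+,\infty)$.

**Lemma 3.2.** *Let $\lambda_+>\lambda_1\ge\dots\ge\lambda_k>b$. On vectors with $X_1=X_k=0$, the form*
$$\sum_{m=1}^{k-1}\frac{2|X_{m+1}-X_m|^2}{\lambda_m+\lambda_{m+1}}-\sum_{m=1}^k(\lambda_m-b)|X_m|^2$$
*has index*
$$\frac1\pi\sum_{m=1}^k\vartheta(\lambda_m)+O\Big(1+\log\frac{\zeta(\lambda_1)}{\zeta(\lambda_k)}\Big),$$
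*with an absolute implied constant.*

*Proof.* Lay intervals of lengths $\lambda_1,\dots,\lambda_k$ end to end. Let $X$ be a nonzero, real, continuous, piecewise linear function whose slope jumps by $-(\lambda_m-b)X$ at the midpoint of the $m$-th interval, and nowhere else. Its midpoint values solve the Euler–Lagrange equation of the form. By Sturm's oscillation theorem, the index equals the number of zeros of $X$ up to $O(1)$.

Across the $m$-th interval, $(X,X')^{\mathsf T}$ is multiplied by
$$\begin{pmatrix}\cos\vartheta&\zeta^{-1}\sin\vartheta\\-\zeta\sin\vartheta&\cos\vartheta\end{pmatrix},\qquad\vartheta=\vartheta(\lambda_m),\quad\zeta=\zeta(\lambda_m).$$
So the Prüfer angle $\arg(X'+i\zeta X)$ increases by $\vartheta$. There is no additional multiple of $2\pi$, as one sees by scaling the length and the jump coefficient continuously to zero. Changing $\zeta$ to $\zeta'$ changes the angle by at most $\frac12|\log(\zeta'/\zeta)|$. The zeros of $X$ are the crossings of $\pi\mathbb Z$, all of which are upward. Summing over $m$ proves the lemma. ∎

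The substitution $x_m=(-1)^mg_{2m-1}X_m$ gives
$$q_E=\sum_m\frac{|X_{m+1}-X_m|^2}{l_m}-\sum_m\mu_m|X_m|^2,$$
where $l_m=Eg_{2m}^2$ and $\mu_m=(E-b(2m-1)^\alpha)g_{2m-1}^2$. Put $\lambda_m=E(2m)^{-\alpha}$. By (3.1), if $m\ge2$ and $\lambda_m>b$, then
$$\lambda_m\le l_m\le\lambda_{m-1},\qquad\lambda_m-b\le\mu_m\le\lambda_{m-1}-b.\tag{3.3}$$
Also, $\mu_m\le0$ whenever $\lambda_{m-1}\le b$.

Let $\mathcal N=(E/F(b))^{1/\alpha}$. The layer-cake formula gives $\mathcal N=\frac1\pi\int_0^\infty\vartheta(E(2x)^{-\alpha})\,dx$. By monotonicity,
$$\mathcal N-1\le\frac1\pi\sum_{m\ge1}\vartheta(\lambda_m)\le\mathcal N.\tag{3.4}$$

Set $\delta=1/(\mathcal N+2)$. We split $\mathbb N$ into four consecutive, possibly empty, intervals. Requiring $X$ to vanish at a bounded number of sites near their endpoints decouples the form and changes its index by $O(1)$. On each interval we compare the index with the corresponding part of the sum in (3.4). All constants depend only on $\alpha$.

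1. *Sites with $\vartheta(\lambda_m)\ge\pi-\delta$.* By (3.4), their number $k$ is at most $2\mathcal N$. The index is at most $k$. By (3.3) and Lemma 3.2 for a constant sequence, it is at least $(1-\delta/\pi)k-O(1)$. The discrepancy is $O(1+\delta k)=O(1)$.

2. *Remaining sites with $1-b/\lambda_m\ge\delta^2$.* By (3.3), the form lies between the forms of Lemma 3.2 for the sequences $(\lambda_{m-2})$ and $(\lambda_m)$. Here $\delta\le\zeta\le1/\sin(\delta/2)$, so the discrepancy is $O(\log(1/\delta))$.

3. *Remaining sites with $\lambda_m>b$.* Let $m'$ be the first of these. They all satisfy $(m/m')^\alpha<(1-\delta^2)^{-1}$, so their number $k$ is at most $1+Cm'\delta^2$. By (3.4), $m'\vartheta(\lambda_{m'})\le\pi\mathcal N$, and hence $k\vartheta(\lambda_{m'})=O(1)$. Comparison with the constant sequence $\lambda_{m'}$ shows that both the index and the sum are $O(1)$.

4. *Sites with $\lambda_m\le b$.* The index is $O(1)$ and the sum vanishes.

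Thus
$$|N(E)-\mathcal N|\le C\log(\mathcal N+2)\qquad\text{for all }E,b>0 .$$
At $E=E_n(b)$ we have $N(E)=n-1$. This gives first $\mathcal N\le Cn$, and then the first inequality in (b). The second follows once we show that $E_1(b)\gtrsim F(b)$.

For $b\ge1$ this follows from (3.2) and (1.3). For $b<1$, put $K=\lceil1/b\rceil$ and $\tau=\sum_{n\le2K}g_n^2$. Then $\tau\asymp1/F(b)$ by (1.3). Take $E=1/(2\tau)$. Since $\tau\ge(2K)^{1-\alpha}$, we have $\lambda_K\le b$, and so $\mu_m\le0$ for $m>K$. By Cauchy–Schwarz,
$$E\sum_{m\le K}g_{2m-1}^2|X_m|^2\le\frac12\max_{m\le K}|X_m|^2\le b\sum_{m\le K}|X_m|^2+\frac12\sum_{m<K}\frac{|X_{m+1}-X_m|^2}{l_m}.$$
Since $-\mu_m\ge b-Eg_{2m-1}^2$, we get $q_E\ge0$. Hence $E_1(b)\ge1/(2\tau)$. ∎

## 4. Proof of Theorem 3

### 4.1. Transfer matrices

Let $u$ solve the difference equation of $J_\varepsilon$ at energy $z$ for $n\ge2$. Define $u_0$ by $u_0+b_1u_1+a_1u_2=zu_1$. If $\operatorname{Im}z>0$ and $u$ is a nonzero $\ell^2$ solution, then
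$$h_\varepsilon(z):=-\langle\delta_1,(J_\varepsilon-z)^{-1}\delta_1\rangle^{-1}=u_0/u_1 .$$

Put $u_n=g_ny_n$ and $Y_n=(y_{n+1},\,c_ny_n)^{\mathsf T}$. The equation becomes
$$Y_{n-1}=\begin{pmatrix}0&1/c_n\\-c_n&(V_n-d_n)/c_n\end{pmatrix}Y_n,$$
where
$$V_n=zg_n^2-d_n(n^\alpha g_n^2-1)=zn^{-\alpha}-\frac{\alpha d_n}{2n}+O(n^{-1-\alpha}).$$

Define $\sigma=\pm1$ by $\varphi_{n+p}=\sigma\varphi_n$. Since the gap is open, at $\varepsilon=0$, $V=0$ the matrix $\sigma\times(\text{product over one period})$ is a nontrivial Jordan block. Fix a real basis in which it equals $\begin{pmatrix}1&1\\0&1\end{pmatrix}$. Let $Z_m$ be the coordinate vector of $\sigma^mY_{pm}$ in this basis. Then
$$Z_m=B_m(z,\varepsilon)Z_{m+1},\qquad\det B_m=1 .$$

Write $\tau_m=\operatorname{tr}B_m$ and $\delta_m=m^{-\alpha}+\varepsilon$, and let $\nabla$ be the forward difference in $m$. The matrix $B_m$ is a smooth function of $\varepsilon$ and $V_{pm+1},\dots,V_{pm+p}$. By first-order perturbation theory, the periodic matrix with diagonal $d_j(\varepsilon)-V_j$ has a band edge at
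$$\kappa\varepsilon-\sum_j\varphi_j^2V_j+O(\varepsilon^2+|V|^2).$$
So at the origin the derivatives of the trace in $V_j$ and $\varepsilon$ are $A\varphi_j^2$ and $-A\kappa$. Therefore, locally uniformly in $z$, as $\delta_m\to0$,
$$B_m=\begin{pmatrix}1&1\\0&1\end{pmatrix}+O(\delta_m),\qquad\nabla^kB_m=O(m^{-k-\alpha})\quad(k=1,2),$$
$$\begin{aligned}\tau_m-2&=A\big((z-E_c)(pm)^{-\alpha}-\kappa\varepsilon\big)+o(\delta_m),\\ \nabla\tau_m&=-\big(\alpha A(z-E_c)p^{-\alpha}+o(1)\big)m^{-1-\alpha}.\end{aligned}\tag{4.1}$$

One step acts on the ratio $Y^{(2)}/Y^{(1)}$ by $t\mapsto V_n-d_n-c_n^2/t$. This preserves the upper half-plane when $\operatorname{Im}z\ge0$. In the coordinate $Z^{(2)}/Z^{(1)}$, that half-plane becomes a half-plane $\Pi$, either upper or lower. Let $\iota\in\{i,-i\}$ belong to $\Pi$.

### 4.2. Diagonalization

Let $z=E\in I$. Fix a large $m_0$ and take $\varepsilon$ small. All estimates below are uniform in $E$. By (4.1), $\tau_m$ is strictly decreasing for $m\ge m_0$. Let $M$ be the last index with $\tau_M\ge2$. Then
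$$pM\sim\Big(\frac{E-E_c}{\kappa\varepsilon}\Big)^{1/\alpha},\qquad\ell:=(\tau_M-\tau_{M+1})^{-1/3}\asymp M^{(1+\alpha)/3}.$$
For $\varepsilon=0$ we set $M=\infty$.

Put $s_m=\frac12\sqrt{\tau_m^2-4}$ for $m_0\le m\le M$, and $s_m=\frac\iota2\sqrt{4-\tau_m^2}$ for $m>M$. Let $\lambda_m=\tau_m/2+s_m$. Then $|\lambda_m|=\operatorname{spr}B_m$, and this equals $1$ for $m>M$. Summing the second formula in (4.1) gives
$$|s_m|^2\asymp|m^{-\alpha}-M^{-\alpha}|\qquad(|m-M|\ge2).\tag{4.2}$$

With $r_m=(B_m^{22}-B_m^{11})/(2B_m^{12})$, define
$$Q_m=\begin{pmatrix}1&0\\r_m&1\end{pmatrix}\begin{pmatrix}(B^{12}_m)^{1/2}&0\\0&(B^{12}_m)^{-1/2}\end{pmatrix},\qquad P_m=|s_m|^{-1/2}Q_m\begin{pmatrix}1&1\\s_m&-s_m\end{pmatrix}.$$
Then $Q_m=I+O(\delta_m)$, $\nabla Q_m=O(m^{-1-\alpha})$, and
$$Q_m^{-1}B_mQ_m=\begin{pmatrix}\tau_m/2&1\\s_m^2&\tau_m/2\end{pmatrix},\qquad P_m^{-1}B_mP_m=\Lambda_m:=\operatorname{diag}(\lambda_m,\lambda_m^{-1}).\tag{4.3}$$

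Fix a large $R$ and put $M_\pm=M\pm\lfloor R\ell\rfloor$. Implied constants in $O(\cdot)$ will not depend on $R$. For $m\le M_-$ or $m\ge M_+$, let $\theta_m=\frac12\nabla\log|s_m|$. Then
$$\theta_m=O\big(m^{-1-\alpha}|s_m|^{-2}\big),\qquad\nabla\theta_m=O\big(m^{-2-\alpha}|s_m|^{-2}+m^{-2-2\alpha}|s_m|^{-4}\big),$$
and
$$P_m^{-1}P_{m+1}=I-\theta_m\Sigma+O\big(\theta_m^2+m^{-1-\alpha}|s_m|^{-1}\big),\qquad\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The matrix
$$N_m=\frac{\theta_m}{2s_m}\begin{pmatrix}0&\lambda_m\\-\lambda_m^{-1}&0\end{pmatrix}$$
satisfies $[\Lambda_m,N_m]=\theta_m\Lambda_m\Sigma$. Provided $\|N_m\|\le\frac12$, the substitution $Z_m=P_m(I+N_m)\eta_m$ therefore gives
$$\eta_m=\big(\Lambda_m+O(e_m)\big)\eta_{m+1},\qquad e_m=\frac{m^{-1-\alpha}}{|s_m|}+\frac{m^{-2-\alpha}}{|s_m|^3}+\frac{m^{-2-2\alpha}}{|s_m|^5}.\tag{4.4}$$

From (4.2) we obtain the following bounds.

- For $m_0\le m\le M/2$, we have $e_m=O(m^{-1-\alpha/2})$ and $N_m=O(m^{-\alpha/2})$.
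- For $M/2\le m\le2M$ and $k=|m-M|\ge\lfloor R\ell\rfloor$, we have $|s_m|^2\asymp k/\ell^3$. Hence $N_m=O(R^{-3/2})$ and $e_m=O(\ell^{-3/2}k^{-1/2}+\ell^{3/2}k^{-5/2})$. These $e_m$ sum to $O(M^{-\alpha/2}+R^{-3/2})$.
- For $m\ge2M$, both $N_m$ and $\sum_{m\ge2M}e_m$ are $O(M^{-\alpha/2})$.

In particular, $\|N_m\|\le\frac12$ when $m_0$ and $R$ are large and $\varepsilon$ is small.

### 4.3. The outgoing solution

Put $\mathcal P_m=\prod_{k\ge m}|\lambda_k|$.

**Proposition 4.1.** *For small $\varepsilon>0$, the function $h_\varepsilon$ extends continuously to $I$. For $E\in I$ there is a solution $u=u(E,\varepsilon)$ with*
$$h_\varepsilon(E)=u_0/u_1,\qquad\operatorname{Im}h_\varepsilon(E)=C_0/|u_1|^2,\tag{4.5}$$
*where $C_0>0$ is independent of $E$ and $\varepsilon$. As $\varepsilon\downarrow0$, uniformly in $E$ and $m$, this solution satisfies:*

*(i) $Z_m=\mathcal P_mP_m\big((1,0)^{\mathsf T}+O(m^{-\alpha/2})+o(1)\big)$ for $m_0\le m\le M/2$;*

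*(ii) $\|Z_m\|\le C\ell^{1/2}\mathcal P_m$ for $m\ge M/2$;*

*(iii) $Z_m=P_m\big((\omega_m,0)^{\mathsf T}+o(1)\big)$ for $m\ge2M$, where $|\omega_m|=1$.*

*Proof. Step 1: the oscillatory region.* Fix $\varepsilon>0$, and let $\operatorname{Re}z\in I$ and $0\le\operatorname{Im}z\le1$. As $m\to\infty$, $B_m(z)$ tends to an elliptic matrix independent of $z$. For large $m$ it therefore has a fixed point $\zeta_m(z)\in\Pi$, continuous in $z$. In the hyperbolic metric of $\Pi$,
$$\operatorname{dist}(\zeta_m,\zeta_{m+1})\le C_\varepsilon m^{-1-\alpha}.$$
By the Schwarz–Pick lemma, each $B_m$ is nonexpanding on $\Pi$. Since $B_k\zeta_k=\zeta_k$, the points $B_m\cdots B_{k-1}\zeta_k$ converge uniformly in $z$ as $k\to\infty$. Their limit $t_m(z)\in\Pi$ satisfies $t_m=B_mt_{m+1}$ and $\operatorname{dist}(t_m,\zeta_m)\to0$.

For $\operatorname{Im}z>0$, the point $t_m$ lies in all the Weyl discs $B_m\cdots B_k\Pi$. Since $J_\varepsilon$ is limit point, $t_m$ is the ratio of the $\ell^2$ solution. This gives the continuous extension of $h_\varepsilon$.

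For real $E$, take a solution with ratios $t_m(E)$. The matrices $\Lambda_m$ are unitary for $m>M$. So by (4.4), $\|\eta_m\|$ has a finite nonzero limit, which we normalize to $1$. The first column of $P_m$ has ratio $\zeta_m$, and hence $\eta_m^{(2)}\to0$. It follows that $\operatorname{Im}(Z_m^{(2)}\overline{Z_m^{(1)}})\to\pm1$.

The conserved quantity $\operatorname{Im}(u_0\bar u_1)=a_n\operatorname{Im}(u_n\bar u_{n+1})$ is therefore the modulus $C_0$ of the determinant of our fixed basis. This proves (4.5). Summing the errors in (4.4) gives (iii). It also gives
$$P_{M_+}^{-1}Z_{M_+}=(\omega,0)^{\mathsf T}+O(R^{-3/2})+o(1),\qquad|\omega|=1.\tag{4.6}$$

*Step 2: the turning point.* For $M_-\le m\le M_+$, put
$$x=(m-M)/\ell,\qquad\chi_m=\operatorname{diag}(\ell^{-1/2},\ell^{1/2})\,Q_m^{-1}Z_m .$$
By (4.1), $\tau_m-2=-\ell^{-2}(x+o(1))$. Also $\nabla Q_m=O(\ell^{-3})$. So (4.3) gives, for fixed $R$,
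$$\chi_m=\bigg(I+\frac1\ell\begin{pmatrix}0&1\\-x&0\end{pmatrix}+o(\ell^{-1})\bigg)\chi_{m+1}.$$
This is an Euler scheme on $[-R,R]$. Its propagator converges to that of the system with solutions $(y(-x),y'(-x))^{\mathsf T}$, where $y''(t)=ty(t)$.

In the $\chi$ coordinates, the columns of $P_m$ are $|\ell s_m|^{-1/2}(1,\pm\ell s_m)^{\mathsf T}$. Moreover, $\ell s_{M_+}\to\iota\sqrt R$ and $\ell s_{M_-}\to\sqrt R$. Take $y=\sqrt\pi\,(\mathrm{Bi}-\iota\,\mathrm{Ai})$. The classical Airy asymptotics give, with relative error $O(R^{-3/2})$ in each component,
$$\binom{y(-R)}{y'(-R)}\simeq\omega'R^{-1/4}\binom1{\iota\sqrt R},\qquad\binom{y(R)}{y'(R)}\simeq e^{\frac23R^{3/2}}R^{-1/4}\binom1{\sqrt R},$$
where $|\omega'|=1$.

Up to a unimodular factor, the data (4.6) therefore correspond to $(1+\gamma)y+\gamma'\bar y$, with $\gamma,\gamma'=O(R^{-3/2})+o(1)$. A Riemann sum gives $\log\mathcal P_{M_-}\to\frac23R^{3/2}$. After multiplying $u$ by a unimodular constant, we conclude that
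$$\eta_{M_-}=\mathcal P_{M_-}\big((1,0)^{\mathsf T}+O(R^{-3/2})+o(1)\big).$$

*Step 3: the barrier.* For $m<M_-$, the vector $\hat\eta_m=\eta_m/\mathcal P_m$ satisfies
$$\hat\eta_m=\big(\operatorname{diag}(1,\lambda_m^{-2})+O(e_m)\big)\hat\eta_{m+1}.$$
The diagonal matrices are contractions that fix $(1,0)^{\mathsf T}$. Summing the errors gives
$$\hat\eta_m=(1,0)^{\mathsf T}+O(m^{-\alpha/2}+R^{-3/2})+o(1).$$
Letting $R\to\infty$ sufficiently slowly as $\varepsilon\to0$ gives (i). Steps 1–3 with one fixed $R$ give (ii). ∎

### 4.4. Conclusion of the proof

Put $f(E,\varepsilon)=u(E,\varepsilon)/\mathcal P_{m_0}$, $m_*=\lceil\varepsilon^{-2/\alpha}\rceil$ and $L=pm_*$. By (i) and (ii), there is $c>0$ such that
$$\begin{aligned}|f_n|&\le Ce^{-cn^{1-\alpha/2}}&&(n\le pM/2),\\ |f_n|&\le Ce^{-cM^{1-\alpha/2}}&&(n\ge pM/2).\end{aligned}\tag{4.7}$$

Let $(E,\varepsilon)\to(E',0)$. By (i), every subsequential pointwise limit of $f$ is an $\ell^2$ solution at $(E',0)$ with
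$$Z_m=\Big(\prod_{k=m_0}^{m-1}\lambda_k^{-1}\Big)P_m\big((1,0)^{\mathsf T}+O(m^{-\alpha/2})\big).$$
The space of $\ell^2$ solutions has dimension at most one, and this formula fixes the scalar. So the limit $f^{E'}$ is unique, real and nonzero. Since $L$ grows polynomially in $1/\varepsilon$, (4.7) yields
$$f(E,\varepsilon)\mathbf 1_{[1,L]}\to f^{E'}\quad\text{in }\ell^2.\tag{4.8}$$
It follows that $f^E$ is continuous in $E$. Also, $f^{E_0}$ is a nonzero multiple of $\psi$.

**The centre and the width.** For $E$ near $E_0$, Green's identity gives
$$\lim_{\varepsilon\downarrow0}h_\varepsilon(E)=\frac{f_0^E}{f_1^E}=(E-E_0)\frac{\langle f^E,\psi\rangle}{f_1^E\psi_1}.$$
The right side changes sign at $E_0$. Hence $\operatorname{Re}h_\varepsilon$ has a zero $E_\varepsilon\to E_0$. Define
$$\Gamma_\varepsilon=w\operatorname{Im}h_\varepsilon(E_\varepsilon)=\frac{wC_0}{|f_1(E_\varepsilon,\varepsilon)|^2}\,\mathcal P_{m_0}(E_\varepsilon,\varepsilon)^{-2}.\tag{4.9}$$

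**Part (c).** The prefactor in (4.9) has a positive limit. So do the finitely many spectral radii with $m<m_0$. This proves the product formula. For $m_0\le m\le M$, (4.1) gives
$$\log\lambda_m=\Big(A\big((E_\varepsilon-E_c)(pm)^{-\alpha}-\kappa\varepsilon\big)\Big)_+^{1/2}+o(m^{-\alpha/2})\qquad(m\to\infty).$$
Summing gives $\log\mathcal P_{m_0}\sim\sqrt{A\kappa\varepsilon}\,MI_\alpha$, which is the logarithmic formula.

**Part (a).** Let $E,E'\to E_0$ and $\varepsilon\to0$. Write $u=u(E,\varepsilon)$ and $\tilde u=u(E',\varepsilon)$. Green's identity reads
$$h_\varepsilon(E)-h_\varepsilon(E')=(E-E')\frac{\sum_{n=1}^Lu_n\tilde u_n}{u_1\tilde u_1}+\frac{a_L(u_L\tilde u_{L+1}-u_{L+1}\tilde u_L)}{u_1\tilde u_1}.$$
The first quotient tends to $1/w$ by (4.8).

The numerator of the second quotient is a fixed multiple of $\det(Z_{m_*}(E),Z_{m_*}(E'))$. We have $B_{m_*}(E)-B_{m_*}(E')=O(\varepsilon^2)$ and $|s_{m_*}|^2\asymp\varepsilon$. Hence $P_{m_*}(E)^{-1}P_{m_*}(E')\to I$. Since $|\det P_m|=2$, (iii) shows that this numerator tends to zero. By (4.5),
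$$h_\varepsilon(E)-h_\varepsilon(E')=(E-E')\big(w^{-1}+o(1)\big)+o\Big(\sqrt{\operatorname{Im}h_\varepsilon(E)\operatorname{Im}h_\varepsilon(E')}\Big).$$

Take $E'=E_\varepsilon$ and $E=E_\varepsilon+t\Gamma_\varepsilon$, with $t$ fixed. Then $X=wh_\varepsilon(E)/\Gamma_\varepsilon$ satisfies $X=t+i+o(1)+o(|X|^{1/2})$, so $X\to t+i$. Since $\rho_\varepsilon'=\pi^{-1}\operatorname{Im}(-1/h_\varepsilon)$, we obtain
$$\Gamma_\varepsilon\,\rho_\varepsilon'(E_\varepsilon+t\Gamma_\varepsilon)\to\frac w{\pi(1+t^2)} .$$
The operators $J_\varepsilon$ converge to $J_0$ on a common core, and hence in the strong resolvent sense. Thus $\limsup\rho_\varepsilon(I)\le\rho_0(I)=w$. The lemmas of Fatou and Scheffé now give (a).

**Part (b).** Apply Green's identity on $[1,L]$ to $f=f(E_\varepsilon,\varepsilon)$ and $\psi$. By (4.7), and because $f_0=O(\Gamma_\varepsilon)$, both boundary terms are $o(\varepsilon)$. Hence
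$$(E_\varepsilon-E_0)\sum_{n=1}^Lf_n\psi_n=\sum_{n=1}^Lf_n\big((J_\varepsilon-J_0)\psi\big)_n+o(\varepsilon).$$
Now (4.8) and the rapid decay of $\psi$ give (b).

**Part (d).** For (1.1) we have $\Delta(\lambda)=\lambda(\lambda-b)-2$, and $\varphi$ is supported on the even sites. This gives the stated constants. Direct multiplication gives
$$\begin{aligned}\tau_m-2&=\frac{\big(b(2m+1)^\alpha-E\big)\big(E-\varepsilon(2m+2)^\alpha\big)}{(2m+1)^{2\alpha}}\\&=b\big(E(2m+2)^{-\alpha}-\varepsilon\big)\big(1+O(m^{-\alpha})\big).\end{aligned}$$
With $\Phi(x)=\big(b(E(2x)^{-\alpha}-\varepsilon)\big)_+^{1/2}$, we therefore have
$$\log|\lambda_m|=\Phi(m+1)+O(m^{-3\alpha/2}).$$
For $\alpha>2/3$ these errors are uniformly summable, and each converges as $(E,\varepsilon)\to(E_0,0)$.

Each difference $\int_m^{m+1}\Phi-\Phi(m+1)$ also converges. These differences are nonnegative, and their sum over $m\ge k$ is at most $\Phi(k)=O(k^{-\alpha/2})$. Hence $\log\mathcal P_{m_0}-\int_0^\infty\Phi$ has a finite limit. Moreover,
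$$2\int_0^\infty\Phi(x)\,dx=I_\alpha\sqrt b\,E^{1/\alpha}\varepsilon^{\frac12-\frac1\alpha}.$$
By (b), replacing $E=E_\varepsilon$ by $E_0$ changes this expression by $O(\varepsilon^{3/2-1/\alpha})=o(1)$. Now (4.9) gives (d). ∎
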